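# Hochschild homology of reductive p-adic groups in terms of ordinary orbital integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group, possibly disconnected, over a finite extension $F$ of $\mathbb Q_p$. We show that higher orbital integrals converge absolutely at every element of $G$. This proves Nistor's conjecture that the unipotent spectral sequence degenerates, and it computes the terms left undetermined in his formula for $\mathrm{HH}_*(C_c^\infty(G))$. We then show that the regular semisimple higher orbital integrals determine a Hochschild class, and we find their exact range. This gives a canonical description of all the Hochschild homology groups by ordinary orbital integrals on Levi subgroups.

## 1. Introduction

### 1.1. Known results

Write $\mathcal S(\Omega)=C_c^\infty(\Omega)$. For a $G$-space $\Omega$, let $\mathrm H_q^G(\Omega)=\mathrm H_q(G,\mathcal S(\Omega))$ denote smooth homology.

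Blanc and Brylinski [BB] proved that $\mathrm{HH}_q(\mathcal S(G))=\mathrm H_q^G(G)$ for unimodular $G$ acting by conjugation. They also defined higher orbital integrals at regular semisimple elements. Nistor [N, Theorem 1] proved a formula for all linear algebraic groups, which for reductive $G$ reads

$$\mathrm{HH}_q(\mathcal S(G))\simeq\bigoplus_S\mathcal S(S^{\rm reg})^{W(S)}\otimes \mathrm H_q^{C(S)}\big(C(S)_{\rm unip}\big).\tag{1}$$

Here $S$ runs over the conjugacy classes of centres of centralizers of semisimple elements, and $C(S)$ is the centralizer of $S$. Three things are left open.

* The last factor in (1) is not computed. Nistor constructs a spectral sequence for it from the unipotent classes and conjectures that it degenerates for all reductive groups [N, §§3, 5]. He treats $GL_n$ and $SL_2$, and states the case of $SL_n$.
* The isomorphism is not natural. The natural version in [N, §2] uses higher Shalika germs, which are defined only abstractly.
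* His density theorem uses data at all semisimple elements, including the uncomputed groups at the singular ones.

For connected $G$, over any non-archimedean local field, Solleveld [S, Theorem C] later computed $\mathrm{HH}_*$ on the spectral side, as differential forms on twisted extended quotients. He remarks there that localization at one conjugacy class "appears to be intractable" in his setup.

To my knowledge the three points above have remained open. We address them for all reductive $G$, without using representation theory.

### 1.2. Notation

An algebraic group and its group of $F$-points are denoted by the same letter. "Reductive" means that the identity component $G^0$ is reductive. We fix Haar measures, and on a torus we give the maximal compact subgroup volume $1$.

For an algebraic group $H$ put
$$\mathfrak a_H=\operatorname{Hom}(X_F^*(H),\mathbb R),\qquad \Lambda_H^q=\mathbb C\otimes\textstyle\bigwedge^q\mathfrak a_H .$$
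Define $\nu_H:H\to\mathfrak a_H$ by $\langle\nu_H(x),\chi\rangle=\operatorname{val}\chi(x)$. An inclusion or projection $H\to M$ induces a map $\mathrm{pr}_M:\Lambda^q_H\to\Lambda^q_M$.

A *Levi subgroup* $M$ is the centralizer in $G$ of a split torus. Its maximal central split torus is $A_M$, and $W(M)=N_G(A_M)/M$.

Let $\mathfrak X$ be $G$ or its Lie algebra $\mathfrak g$, with the adjoint action $g\cdot\gamma$. Correspondingly, $\mathfrak X_M$ is $M$ or $\mathfrak m$. For $\gamma\in\mathfrak X$ with centralizer $G_\gamma$, put
$$Z_\gamma=G_\gamma^0,\qquad \mathfrak a_\gamma=\mathfrak a_{Z_\gamma},\qquad \Lambda^q_\gamma=\Lambda^q_{Z_\gamma}.$$
Call $\gamma$ *regular* if it is semisimple and $Z_\gamma$ is a torus. In that case $D(\gamma)$ denotes the determinant of $1-\operatorname{Ad}\gamma$ (respectively $\operatorname{ad}\gamma$) on $\mathfrak g/\mathfrak g_\gamma$.

Let $I(\mathfrak X_M)$ be the space of ordinary normalized orbital integrals
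$$I^M(\gamma,\phi)=|D^M(\gamma)|^{1/2}\int_{M/Z_\gamma}\phi(m\cdot\gamma)\,dm,\qquad\phi\in\mathcal S(\mathfrak X_M).$$
They are locally constant on the $M$-regular set. We regard them as functions on its dense subset $\mathfrak X_M\cap\mathfrak X^{\rm reg}$. The subspace $I_{\rm cusp}(\mathfrak X_M)$ consists of those that vanish unless $\gamma$ is *elliptic* in $M$, meaning $\dim\mathfrak a_\gamma=\dim\mathfrak a_M$.

Let $Z\subset G$ be a closed subgroup, and let $\nu:Z\to\mathfrak a$ be a homomorphism to a Euclidean space. A *$\nu$-height* is a locally constant map $h:G\to\mathfrak a$ with $h(zx)=\nu(z)+h(x)$. It is *tame* if
$$\sup_{x\in G,\ y\in C}\|h(xy)-h(x)\|<\infty$$
for every compact $C\subset G$. Put
$$v_h(x_0,\dots,x_q)=(h(x_1)-h(x_0))\wedge\dots\wedge(h(x_q)-h(x_0)).$$

### 1.3. New results

Classes in $\mathrm H_q^G(\Omega)$ are represented by functions $f\in\mathcal S(G^{q+1}\times\Omega)$; see §3.

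**Theorem A (convergence and degeneration).** *Let $\Omega\subset\mathfrak X$ be invariant and locally closed.*

1. *For every $\gamma\in\Omega$ there is a tame $\nu_{Z_\gamma}$-height $h$. The integral*
$$O_\gamma(f)=\int_{G/Z_\gamma}\int_{G^{q+1}}f(x,g\cdot\gamma)\,v_h(g^{-1}x)\,dx\,dg\tag{2}$$
*converges absolutely. It defines a map $O_\gamma:\mathrm H^G_q(\Omega)\to(\Lambda^q_\gamma)^{G_\gamma}$ that is independent of $h$.*
2. *If $\Omega$ is a finite union of orbits, these maps give an isomorphism*
$$\mathrm H^G_q(\Omega)\xrightarrow{\ \sim\ }\bigoplus_{\gamma\in\Omega/G}(\Lambda^q_\gamma)^{G_\gamma}.$$
3. *In general the maps $O_\gamma$, $\gamma\in\Omega$, are jointly injective. For every invariant open $U\subset\Omega$, the sequence*
$$0\to \mathrm H_q^G(U)\to \mathrm H_q^G(\Omega)\to \mathrm H_q^G(\Omega\setminus U)\to0$$
*is exact.*

By part 3, the spectral sequence of any finite filtration by invariant open sets degenerates at the first page. This proves Nistor's conjecture. Part 2, applied to $C(S)$, evaluates every term of (1).

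The invariants under $G_\gamma$ cannot be omitted. For example, split $SO_8$ has a unipotent class of type $(3,3,1,1)$ with reductive centralizer $S(O_{1,1}\times O_{1,1})$. It contributes $\mathbb C$ in degrees $0$ and $2$, and nothing in degree $1$.

For $\xi\in \mathrm H_q^G(\mathfrak X)$ and regular $\gamma$, put
$$\Phi_\xi(\gamma)=|D(\gamma)|^{1/2}O_\gamma(\xi).$$
Up to normalization, this is the Blanc–Brylinski integral.

**Theorem B (main theorem).** *The map $\xi\mapsto\Phi_\xi$ is an isomorphism from $\mathrm{HH}_q(\mathcal S(G))$ onto the space of $G$-equivariant functions $\gamma\mapsto\Phi(\gamma)\in\Lambda^q_\gamma$ on $G^{\rm reg}$ such that*
$$\mathrm{pr}_M\circ\Phi|_{M\cap G^{\rm reg}}\in I(M)\otimes\Lambda^q_M\quad\text{for every Levi subgroup }M.$$
*Moreover, $\mathrm{HH}_q(\mathcal S(G))$ has a canonical finite filtration with associated graded space*
$$\bigoplus_{M/\text{conjugacy}}\big(I_{\rm cusp}(M)\otimes\Lambda^q_M\big)^{W(M)}.\tag{3}$$
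*The same statements hold for $\mathrm H_q^G(\mathfrak g)$.*

Thus (1) is replaced by a natural isomorphism that involves no singular elements, no group homology and no germs.

We also compute the higher Shalika germs on the regular set. By the descent formula (8) below, it suffices to do this at $0\in\mathfrak g$. Let $P=MN$ be a parabolic subgroup, and write the ordinary Shalika expansion on $\mathfrak m$ as
$$I^M(Y,\phi)=\sum_X\Gamma^M_X(Y)\,O^M_X(\phi),$$
where $X$ runs over the nilpotent $M$-orbits. Let $\operatorname{Ind}(X)$ be a set of representatives for the open $P$-orbits in $M\cdot X+\mathfrak n$. Each $X'\in\operatorname{Ind}(X)$ has $Z_{X'}\subset P$ (see §7), so $\mathrm{pr}_M$ is defined on $\Lambda^q_{X'}$.

**Theorem C (germs).** *There are constants $c_{X'}>0$, independent of $q$, such that for every $\xi\in \mathrm H_q^G(\mathfrak g)$ and all regular $Y\in\mathfrak m$ near $0$,*
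$$\mathrm{pr}_M\Phi_\xi(Y)=\sum_X\Gamma^M_X(Y)\sum_{X'\in\operatorname{Ind}(X)}c_{X'}\,\mathrm{pr}_MO_{X'}(\xi).$$
*The function $\Phi_\xi$ vanishes near $0$ if and only if $O_X(\xi)=0$ for all nilpotent $X\in\mathfrak g$.*

Every regular $Y$ is elliptic in some $M$, and then $\mathrm{pr}_M$ is bijective on $\Lambda^q_Y$. So the formula gives the whole germ of $\Phi_\xi$. The last assertion is the linear independence of the higher germs.

**Scope.** We do not treat fields of positive characteristic. Reductivity is needed in Theorem A. To see this, let $G=F^\times\ltimes F^2$ with weights $\pm1$, and take $\Omega=F\times0$ and $U=F^\times\times0$. The class of $1_{\mathcal O^\times}=1_{\mathcal O}-1_{\varpi\mathcal O}$ is nonzero in $\mathrm H_0^G(U)$ but zero in $\mathrm H_0^G(\Omega)$.

**Credit.** For $q=0$ the results are classical. Convergence is due to Deligne and Rao [R], and density to Harish-Chandra [HC]; we use both as inputs. The case $q=0$ of (3) is in Arthur [A] and Mœglin–Waldspurger [MW, Chapter I]. Weights like $v_h$, built from the Iwasawa projection, were used for real groups by Song and Tang [ST]. The argument of §6 is modelled on the classical proof of density by Fourier transform and homogeneity (see [HC], [K]). Here we apply it to a cokernel as well as to a kernel.

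## 2. Classical facts

Fix an embedding $G\subset GL_n$. For a Lie subalgebra $\mathfrak h$ and $\epsilon>0$, let $\mathfrak h_\epsilon$ be the set of elements whose eigenvalues all have absolute value at most $\epsilon$. It is open and closed in $\mathfrak h$. The intersection of these sets is the nilpotent cone $\mathcal N_{\mathfrak h}$.

**(F1) Levi subgroups.** There are finitely many conjugacy classes of Levi subgroups. For each one, $M=Z_G(A_M)$, and $\mathfrak a_{A_M}\to\mathfrak a_M$ is bijective. A generic cocharacter of $A_M$ defines a parabolic subgroup $P=M\ltimes N$, and $G/P$ is compact.

**(F2) Deligne–Rao [R].** There are finitely many nilpotent orbits in $\mathfrak g$. Their stabilizers are unimodular, and their invariant measures are finite on compact subsets of $\mathfrak g$.

**(F3) Harish-Chandra [HC, Theorem 3.1].** The map $\mathcal S(\mathfrak g)_G\to I(\mathfrak g)$ given by regular orbital integrals is bijective.

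Facts (F2) and (F3) pass from $G^0$ to $G$ by summing over $G/G^0$. We also use that every orbit is locally closed and homeomorphic to $G/G_\gamma$, and that semisimple orbits are closed and have reductive stabilizers.

The next lemma is the standard slice construction.

**Lemma 1.** *Let $s\in\mathfrak X$ be semisimple and put $H=G_s$. Put $\iota(Y)=s\exp Y$ if $\mathfrak X=G$, and $\iota(Y)=s+Y$ if $\mathfrak X=\mathfrak g$. For all small $\epsilon$ the following hold.*

* *The map $[g,Y]\mapsto g\cdot\iota(Y)$ is a homeomorphism from $G\times_H\mathfrak h_\epsilon$ onto an open and closed set $U(s,\epsilon)\subset\mathfrak X$.*
* *For $Y\in\mathfrak h_\epsilon$ we have $G_{\iota(Y)}=H_Y$, and $\iota(Y)$ is regular exactly when $Y$ is regular in $\mathfrak h$.*
* *The ratio $|D(\iota Y)|/|D^H(Y)|$ is constant on the regular elements of $\mathfrak h_\epsilon$.*

*Proof.* Around each eigenvalue $\lambda$ of $s$ take the disc of radius $\epsilon|\lambda|$ (respectively $\epsilon$). For small $\epsilon$ these discs are disjoint. The elements $\gamma\in\mathfrak X$ with spectrum in their union form an open and closed set. On it define $\sigma(\gamma)=\sum_\lambda\lambda e_\lambda(\gamma)$, where $e_\lambda(\gamma)$ is the spectral projection for the disc around $\lambda$.

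The map $\sigma$ is continuous and equivariant, and $\sigma^{-1}(s)=\iota(\mathfrak h_\epsilon)$. Hence $\sigma^{-1}(G\cdot s)$ is closed and is homeomorphic to $G\times_H\mathfrak h_\epsilon$. Since $s$ is a polynomial in $\iota(Y)$, the second assertion follows.

For small $\epsilon$, the determinant of $1-\operatorname{Ad}\iota(Y)$ (respectively $\operatorname{ad}\iota(Y)$) on $\mathfrak g/\mathfrak h$ has constant nonzero absolute value. So $(g,Y)\mapsto g\cdot\iota(Y)$ is a submersion and has open image. The third assertion follows too, because $|e^a-1|=|a|$ for small $a$. ∎

The intersection $U(s,0)=\bigcap_\epsilon U(s,\epsilon)\cong G\times_H\mathcal N_{\mathfrak h}$ consists of the elements whose semisimple part is conjugate to $s$. By (F2) for $H$, it is a finite union of orbits. It also follows that every $G_\gamma$ is unimodular, and that
$$\operatorname{vol}\{g\in G/Z_\gamma:\ g\cdot\gamma\in C\}<\infty\quad\text{for all }\gamma\in\mathfrak X\text{ and compact }C\subset\mathfrak X.\tag{4}$$

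For regular $\gamma$, let $A_\gamma$ be the maximal split subtorus of $Z_\gamma$, and put $M(\gamma)=Z_G(A_\gamma)$. Then $\gamma\in\mathfrak X_{M(\gamma)}$. If $\gamma\in\mathfrak X_M$, then $A_M\subset A_\gamma$, so $Z_\gamma\subset M(\gamma)\subset M$. In particular $A_{M(\gamma)}=A_\gamma$, and $\mathrm{pr}_{M(\gamma)}$ is bijective on $\Lambda^q_\gamma$.

## 3. Homological preliminaries

Let $H\subset G$ be a closed unimodular subgroup. Let $E$ be a finite disjoint union of closed subgroups of $G$ containing $H$, each with a left Haar measure. Then $\mathcal S(E^{\bullet+1})$, with differential $\partial=\sum_i(-1)^i\int dx_i$, is a resolution of $\mathbb C$ by projective smooth $H$-modules. So for a totally disconnected locally compact $H$-space $\Omega$, the complex of coinvariants
$$\mathcal S(E^{\bullet+1}\times\Omega)_H$$
computes $\mathrm H^H_*(\Omega)$. The inclusion $E\subset E\sqcup E'$ induces the canonical identification on homology.

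Heights on $E$ are defined as on $G$. The function
$$V(a_0,\dots,a_q)=(a_1-a_0)\wedge\dots\wedge(a_q-a_0)$$
is translation invariant and satisfies $\delta V=0$, where $\delta$ is the alternating sum over omitted arguments. So if $h$ is a height for $\nu:Z\to\mathfrak a$, then $v_h$ is $Z$-invariant and $\delta v_h=0$.

Suppose that $y\in\Omega$, that $Z\subset H_y$ is closed and unimodular, and that the orbit map $H/Z\to\Omega$ is proper. Then
$$J_y(f)=\int_{H/Z}\int_{E^{q+1}}f(x,ky)\,v_h(k^{-1}x)\,dx\,dk$$
has compactly supported integrand and defines a map on $\mathrm H_q^H(\Omega)$. For fixed $\nu$ this map is independent of $(E,h)$, because any two choices embed in $(E\sqcup E',h\sqcup h')$. When $H=Z$ and $\Omega$ is a point, we write it as
$$\nu_*:\mathrm H_q(Z,\mathbb C)\to\mathbb C\otimes\textstyle\bigwedge^q\mathfrak a .$$

**Lemma 2 (Shapiro).** *There is an isomorphism $\mathrm H_q^G(G\times_H\Omega)\cong \mathrm H_q^H(\Omega)$ that identifies $J_{[1,y]}$ with $J_y$ for all such $y$.*

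*Proof.* Use $E=G$ on both sides. On $G\times G^{q+1}\times\Omega$, let $G$ act by left translation on the first factor, and let $H$ act by $k(g,x,y)=(gk^{-1},kx,ky)$. For a test function $\psi$ on this space put
$$f(x,[g,y])=\int_H\psi(gk^{-1},kg^{-1}x,ky)\,dk,\qquad f'(x,y)=\int_G\psi(g,x,y)\,dg .$$
These maps realize the $H$-coinvariants and the $G$-coinvariants respectively, and they commute with $\partial$. Taking coinvariants under $G\times H$ gives the isomorphism. Both $J_{[1,y]}(f)$ and $J_y(f')$ equal
$$\int_{(G\times H)/Z}\int_{G^{q+1}}\psi(gk^{-1},kx,ky)\,v_h(x)\,dx\,d(g,k).\qquad∎$$

The following computation is well known; compare [BW, Chapter X] and [N, §3].

**Lemma 3.** *For a connected algebraic subgroup $Z$ as above, $(\nu_Z)_*:\mathrm H_q(Z,\mathbb C)\to\Lambda^q_Z$ is bijective.*

*Proof.* We first show that $\ker\nu_Z$ has no homology in positive degrees. The unipotent radical is an increasing union of compact groups, so we may divide by it and assume that $Z$ is reductive. Then a normal subgroup of finite index in $\ker\nu_Z$ acts on the contractible Bruhat–Tits building with compact open stabilizers and with quotient a chamber. The claim follows.

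The group $\Gamma=\nu_Z(Z)$ is a lattice in $\mathfrak a_Z$, and Hochschild–Serre gives $\mathrm H_q(Z,\mathbb C)=\mathrm H_q(\Gamma,\mathbb C)$. Take $E=Z$ and $h=\nu_Z$. Then $v_h$ is the pullback of the cocycle $V$ on $\Gamma$, which sends the Pontryagin product of $a_1,\dots,a_q$ to $q!\,a_1\wedge\dots\wedge a_q$. ∎

Let $\mathcal R$ be the ring of invariant locally constant functions on $\mathfrak X$. Say that an element $m$ of an $\mathcal R$-module has *compact support* if, for some compact $C\subset\mathfrak X$, every function in $\mathcal R$ that vanishes on $C$ kills $m$. For invariant locally closed $\Omega\subset\mathfrak X$, every element of $\mathrm H_q^G(\Omega)$ has compact support.

**Lemma 4.**

1. *Let $U_\epsilon$ be invariant open and closed sets that decrease to $U_0$. If $\xi\in \mathrm H_q^G(\Omega)$ restricts to zero on $\Omega\cap U_0$, then $1_{U_\epsilon}\xi=0$ for small $\epsilon$.*
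2. *Suppose that $m$ has compact support, and that every point of $\mathfrak X$ has an invariant open and closed neighbourhood $U$ with $1_Um=0$. Then $m=0$.*

*Proof.* (1) By compactness of supports, $\mathcal S(\Omega\cap U_0)=\varinjlim\mathcal S(\Omega\cap U_\epsilon)$. Homology commutes with direct limits.

(2) Cover $C$ by finitely many such neighbourhoods $U_i$. The function $\prod_i(1-1_{U_i})$ fixes $m$ and vanishes on $C$. ∎

## 4. Proof of Theorem A

**Lemma 5.** *Every algebraic subgroup $Z\subset G$ has a tame $\nu_Z$-height.*

*Proof.* Put $\ell(g)=\log\max(\|g\|,\|g^{-1}\|)$, using the maximum norm on matrices. This function is nonnegative, subadditive and symmetric, and it vanishes on $GL_n(\mathcal O)$.

Let $\chi\in X^*_F(Z)$. Both $\chi$ and $\chi^{-1}$ are polynomials in the entries of $z$ and $z^{-1}$. Hence $|\operatorname{val}\chi(z)|\le c\,\ell(z)+c'$ for some constants $c,c'$. Applying this to $z^j$ and letting $j\to\infty$ removes $c'$.

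Following McShane's formula for extending Lipschitz functions, put
$$h_\chi(x)=\inf_{z\in Z}\big(\operatorname{val}\chi(z)+c\,\ell(z^{-1}x)\big).$$
This is at least $-c\,\ell(x)$, so it is finite. It satisfies
$$h_\chi(zx)=\operatorname{val}\chi(z)+h_\chi(x),\qquad |h_\chi(xy)-h_\chi(x)|\le c\,\ell(y).$$
In particular it is locally constant. Let $\chi$ run over characters forming a basis of $X_F^*(Z)\otimes\mathbb Q$, and take the $h_\chi$ as the coordinates of $h$. ∎

**Lemma 6.** *Let $\nu:Z_\gamma\to\mathfrak a$ be a homomorphism and $h$ a tame $\nu$-height. Then (2) converges absolutely and defines a map on $\mathrm H_q^G(\Omega)$ that depends only on $\nu$.*

*Proof.* Call a locally constant $Z_\gamma$-invariant function $w$ on $G^{j+1}$ *bounded* if $w(g^{-1}x)$ is bounded for $g\in G$ and $x$ in any given compact set. For such $w$, the integral
$$\langle f,w\rangle=\int_{G/Z_\gamma}\int_{G^{j+1}}f(x,g\cdot\gamma)\,w(g^{-1}x)\,dx\,dg$$
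converges absolutely by (4). It is $G$-invariant in $f$, and $\langle\partial f,w\rangle=\langle f,\delta w\rangle$. Tameness makes $v_h$ bounded. Since $\delta v_h=0$, we obtain a map on homology.

Now let $f$ be a cycle and let $h'$ be another tame $\nu$-height. We may assume $q\geq1$. The prism formula gives $v_{h'}-v_h=\delta w$, where
$$w(x_0,\dots,x_{q-1})=\sum_{i=0}^{q-1}(-1)^iV\big(h(x_0),\dots,h(x_i),h'(x_i),\dots,h'(x_{q-1})\big).$$
If $\sup\|h'-h\|<\infty$, then $w$ is bounded, and so $\langle f,v_{h'}\rangle=\langle f,v_h\rangle$.

In general, let $\theta_j$ be the nearest-point retraction of $\mathfrak a$ onto the ball of radius $j$, and put $h_j=h+\theta_j\circ(h'-h)$. Since $h'-h$ is $Z_\gamma$-invariant, $h_j$ is a $\nu$-height. Since $\theta_j$ is $1$-Lipschitz, the $h_j$ are tame uniformly in $j$. By the previous case, $\langle f,v_{h_j}\rangle=\langle f,v_h\rangle$. Finally $h_j\to h'$ pointwise, and dominated convergence finishes the proof. ∎

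**Part 1.** Apply Lemmas 5 and 6. Because $O_\gamma$ is independent of $h$, transport of structure gives $O_{g\cdot\gamma}=g\cdot O_\gamma$, provided the measure on $Z_\gamma$ is transported as well. Elements of $G_\gamma$ preserve that measure. Hence $O_\gamma$ takes values in $(\Lambda_\gamma^q)^{G_\gamma}$.

**Part 2.** First let $\Omega=G\cdot\gamma$ be a single orbit. By Lemmas 2 and 3, the integral $J$ gives an isomorphism $\mathrm H_q^G(G/Z_\gamma)\to\Lambda^q_\gamma$.

This isomorphism is equivariant for the finite group $G_\gamma/Z_\gamma$. Indeed, right translation by $a\in G_\gamma$ replaces $h(x)$ by $h(ax)$, and $x\mapsto a^{-1}\cdot h(ax)$ is again a height. The invariants of $G_\gamma/Z_\gamma$ in $\mathcal S(G/Z_\gamma)$ are $\mathcal S(\Omega)$. Taking invariants proves this case.

In general $\Omega$ contains an open orbit $U=G\cdot\gamma$. The composite
$$\mathrm H_q^G(U)\to \mathrm H_q^G(\Omega)\xrightarrow{O_\gamma}(\Lambda^q_\gamma)^{G_\gamma}$$
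is bijective for every $q$. So the long exact sequence of $0\to\mathcal S(U)\to\mathcal S(\Omega)\to\mathcal S(\Omega\setminus U)\to0$ breaks into short exact sequences, which $O_\gamma$ splits. The integrals over the other orbits factor through $\mathrm H^G_q(\Omega\setminus U)$. Induction on the number of orbits completes the proof.

**Part 3.** Suppose that all $O_\gamma(\xi)$ vanish. By part 2, $\xi$ restricts to zero on $\Omega\cap U(s,0)$ for every semisimple $s$. Lemma 4 then gives $\xi=0$.

The map $\mathrm H_q^G(U)\to \mathrm H_q^G(\Omega)$ preserves $O_\gamma$ for $\gamma\in U$, so it is injective for every $q$. The long exact sequence gives the rest. ∎

## 5. Descent

We prove a stronger form of Theorem B, which will also give (3).

For $r\ge0$, let $\mathcal I^r_q(\mathfrak X)$ be the space of equivariant functions $\Phi(\gamma)\in\Lambda^q_\gamma$, defined for regular $\gamma$ with $\dim\mathfrak a_\gamma\ge r$, such that
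$$\Phi_M:=\mathrm{pr}_M\circ\Phi|_{\mathfrak X_M\cap\mathfrak X^{\rm reg}}\in I(\mathfrak X_M)\otimes\Lambda^q_M\quad\text{whenever }\dim\mathfrak a_M\ge r.$$

Equivalently, $\mathcal I^r_q(\mathfrak X)$ is the space of families $\Phi_M\in I(\mathfrak X_M)\otimes\Lambda_M^q$, indexed by these $M$, that are compatible with conjugation and satisfy
$$\Phi_M|_{\mathfrak X_L}=\mathrm{pr}_M\Phi_L\quad\text{for }L\subset M.\tag{5}$$
The function is recovered from the family by $\Phi(\gamma)=\mathrm{pr}_{M(\gamma)}^{-1}\Phi_{M(\gamma)}(\gamma)$.

The space $\mathcal I^r_q(\mathfrak X)$ is an $\mathcal R$-module. Its elements have compact support, because there are finitely many classes of $M$.

**Theorem B′.** *The assignment $\xi\mapsto\Phi_\xi$ gives an $\mathcal R$-linear map $\Phi^r:\mathrm H_q^G(\mathfrak X)\to\mathcal I^r_q(\mathfrak X)$. It is surjective for all $r$, and injective for $r=0$.*

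### 5.1. Parabolic descent

We first show that $\Phi^r$ takes values in $\mathcal I^r_q(\mathfrak X)$.

Let $P=MN$. The measure $dn\,dm$ on $P=\{nm\}$ is right invariant. Since $G/P$ is compact, there is $\beta\in\mathcal S(G)$ with $\beta\ge0$ and $\iint\beta(g(nm)^{-1})\,dn\,dm=1$ for all $g$. Consequently, for a torus $T\subset M$ and $u\in\mathcal S(G/T)$,
$$\int_{G/T}u(g)\,dg=\int_G\beta(k)\int_N\int_{M/T}u(knm)\,dm\,dn\,dk.$$

Put $\delta_P=|\det\operatorname{Ad}_{\mathfrak n}|$. For $\varphi\in\mathcal S(G/P\times\mathfrak X)$ define $\varphi_P\in\mathcal S(\mathfrak X_M)$ by
$$\varphi_P(m)=\delta_P(m)^{1/2}\int_G\beta(k)\int_N\varphi(kP,k\cdot(mn))\,dn\,dk$$
in the group case, and by
$$\varphi_P(Y)=\int_G\beta(k)\int_{\mathfrak n}\varphi(kP,k\cdot(Y+Y'))\,dY'\,dk$$
in the Lie algebra case. For regular $\gamma\in\mathfrak X_M$ we claim that
$$|D(\gamma)|^{1/2}\int_{G/Z_\gamma}\varphi(gP,g\cdot\gamma)\,dg=I^M(\gamma,\varphi_P).\tag{6}$$

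This is Harish-Chandra's usual computation. In the group case, $n\mapsto\gamma^{-1}n\gamma n^{-1}$ is a bijection of $N$ with constant Jacobian $j=|\det(1-\operatorname{Ad}\gamma^{-1})_{\mathfrak n}|$, and $|D(\gamma)|=|D^M(\gamma)|\,\delta_P(\gamma)\,j^2$. In the Lie algebra case, $n\mapsto n\cdot\gamma-\gamma$ is a bijection $N\to\mathfrak n$ with Jacobian $j=|\det(\operatorname{ad}\gamma)_{\mathfrak n}|$, and $|D(\gamma)|=|D^M(\gamma)|\,j^2$. Substituting in the integration formula gives (6).

Now let $f$ represent $\xi$, and let $h:G\to\mathfrak a_P=\mathfrak a_M$ be a tame $\nu_P$-height. Put
$$\tilde f(gP,y)=\int_{G^{q+1}}f(x,y)\,v_h(g^{-1}x)\,dx .$$
This lies in $\mathcal S(G/P\times\mathfrak X)\otimes\Lambda^q_M$. For any $\gamma$ with $Z_\gamma\subset P$, Lemma 6 gives
$$\mathrm{pr}_MO_\gamma(\xi)=\int_{G/Z_\gamma}\tilde f(gP,g\cdot\gamma)\,dg.\tag{7}$$
By (6) and (7), $(\Phi_\xi)_M=I^M(\,\cdot\,,\tilde f_P)$. So $\Phi^r$ is well defined.

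### 5.2. Semisimple descent

Let $s$, $H$ and $\iota$ be as in Lemma 1. For small $\epsilon$, Lemmas 1 and 2 give an isomorphism
$$1_{U(s,\epsilon)}\mathrm H_q^G(\mathfrak X)\xrightarrow{\ \sim\ }1_{\mathfrak h_\epsilon}\mathrm H_q^H(\mathfrak h),\qquad\xi\mapsto\xi_s .$$
After rescaling it by a constant, we have
$$\Phi_\xi(\iota Y)=\Phi_{\xi_s}(Y)\quad\text{for regular }Y\in\mathfrak h_\epsilon.\tag{8}$$

From now on, $K$ denotes either $\ker\Phi^0$ or one of the spaces $\operatorname{coker}\Phi^r$. We must show that $K=0$.

**Proposition 7.** *Suppose that Theorem B′ holds for $H=G_s$ acting on $\mathfrak h$. Then each element of $K$ is killed by $1_{U(s,\epsilon)}$ for small $\epsilon$.*

*Proof.* For the kernel this is immediate from (8).

For the cokernel, let $\Phi\in\mathcal I^r_q(\mathfrak X)$. Put $\Psi(Y)=\Phi(\iota Y)$ on $\mathfrak h_\epsilon$, and $\Psi=0$ elsewhere. This function is $H$-equivariant. We claim that $\Psi\in\mathcal I^r_q(\mathfrak h)$ for small $\epsilon$.

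Let $L$ be a Levi subgroup of $H$ with $\dim\mathfrak a_L\ge r$, and put $M=Z_G(A_L)$. Then $s\in\mathfrak X_M$ and $M_s=L$. The torus $A_M$ contains $A_L$. It also fixes $s$, so it is central in $L$. Hence $A_M=A_L$, and $\mathrm{pr}_M$ identifies $\Lambda^q_L$ with $\Lambda^q_M$.

By hypothesis $\Phi_M\in I(\mathfrak X_M)\otimes\Lambda_M^q$. Apply (8) in degree zero to the pair $(M,s)$. For small $\epsilon$, it shows that the function equal to $\Phi_M(\iota Y)$ on $\mathfrak l_\epsilon$ and to zero elsewhere lies in $I(\mathfrak l)\otimes\Lambda^q_L$. Since $\mathfrak l_\epsilon=\mathfrak l\cap\mathfrak h_\epsilon$, that function is $\Psi_L$. There are finitely many classes of $L$, so the claim follows.

By the assumption on $H$, we have $\Psi=\Phi^r(\eta)$ for some $\eta\in \mathrm H_q^H(\mathfrak h)$. We may replace $\eta$ by $1_{\mathfrak h_\epsilon}\eta$, and then $\eta=\xi_s$ for some $\xi$. By (8) and equivariance, $\Phi^r(\xi)=1_{U(s,\epsilon)}\Phi$. ∎

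## 6. Proof of Theorems B′ and B

We first take $\mathfrak X=\mathfrak g$ and argue by induction on $\dim\mathfrak g$. Write $\mathfrak g=\mathfrak z\oplus\mathfrak g'$, where $\mathfrak z$ is the centre and $\mathfrak g'=[\mathfrak g,\mathfrak g]$.

### Step 1. The case $\mathfrak g'=0$

Here $T=G^0$ is a torus and every element of $\mathfrak g$ is regular. Injectivity follows from Theorem A(3).

If $r>\dim\mathfrak a_T$, the target is zero. Otherwise the condition for $M=Z_G(A_T)$ shows that $\mathcal I^r_q(\mathfrak g)\subset(\mathcal S(\mathfrak g)\otimes\Lambda^q_T)^G$.

Let $\omega\in\Lambda_T^q$ and $\phi\in\mathcal S(\mathfrak g)$. By Lemma 3 there is a cycle $c\in\mathcal S(G^{q+1})_T$ with $(\nu_T)_*c=\omega$. Since $T$ fixes $\phi$, the chain $c\otimes\phi$ is a cycle for $G$. Its image is a nonzero constant times
$$\gamma\mapsto\sum_{g\in G/T}\phi(g\cdot\gamma)\,g^{-1}\omega .$$
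These functions span the invariants, which proves surjectivity.

### Step 2. The space $K$ is supported on $\mathfrak z+\mathcal N_{\mathfrak g}$

Now assume $\mathfrak g'\ne0$. Let $e_\epsilon\in\mathcal R$ be the characteristic function of $\mathfrak z\oplus\mathfrak g'_\epsilon$. We claim that
$$e_\epsilon m=m\quad\text{for all }m\in K\text{ and all }\epsilon>0.\tag{9}$$

Let $\gamma\in\mathfrak g$ have semisimple part $s$. If $s\in\mathfrak z$, then $\gamma\in\mathfrak z\oplus\mathfrak g'_\epsilon$, and $e_\epsilon$ kills $(1-e_\epsilon)m$. If $s\notin\mathfrak z$, then $\dim\mathfrak g_s<\dim\mathfrak g$. By induction and Proposition 7, some $1_{U(s,\epsilon')}$ then kills $(1-e_\epsilon)m$. Lemma 4(2) gives (9).

### Step 3. A Fourier transform acts on $K$

For each Levi subgroup put $\mathfrak m'=\mathfrak m\cap\mathfrak g'$, so that $\mathfrak m=\mathfrak z\oplus\mathfrak m'$. The Killing form of $\mathfrak g'$ is $G$-invariant and is nondegenerate on $\mathfrak m'$. Fix a nontrivial additive character of $F$. Let $\mathcal F_M$ be the partial Fourier transform on $\mathcal S(\mathfrak m)$ along $\mathfrak m'$, for the self-dual measure.

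This operator commutes with $M$ and satisfies $\mathcal F_M^4=1$. By (F3) it acts on $I(\mathfrak m)$. These actions are compatible with conjugation by $G$.

Let $L\subset M$, and let $\mathfrak l\oplus\mathfrak u$ be a parabolic subalgebra of $\mathfrak m$ as in (F1). Then $\mathfrak m'=\bar{\mathfrak u}\oplus\mathfrak l'\oplus\mathfrak u$. The spaces $\mathfrak u$ and $\bar{\mathfrak u}$ are isotropic, dual to each other, and orthogonal to $\mathfrak l'$. Fourier inversion on $\bar{\mathfrak u}$ therefore gives, for $Y\in\mathfrak l$,
$$\int_{\mathfrak u}(\mathcal F_M\phi)(Y+Y')\,dY'=\mathcal F_L\Big(\int_{\mathfrak u}\phi(\,\cdot+Y')\,dY'\Big)(Y).\tag{10}$$

By (6) for the pair $(M,L)$ and by (10), restriction $I(\mathfrak m)\to I(\mathfrak l)$ intertwines $\mathcal F_M$ and $\mathcal F_L$. So $(\Phi_M)\mapsto(\mathcal F_M\Phi_M)$ preserves (5) and defines an automorphism $\mathcal F$ of $\mathcal I^r_q(\mathfrak g)$.

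On $\mathrm H_q^G(\mathfrak g)$, let $\mathcal F$ be induced by $\mathcal F_G$. The map $f\mapsto\tilde f$ does not involve the $\mathfrak g$-variable. So (10) for the pair $(G,M)$ shows that $f\mapsto\tilde f_P$ intertwines $\mathcal F_G$ and $\mathcal F_M$. Thus $\Phi^r$ commutes with $\mathcal F$, and $\mathcal F$ is an automorphism of $K$.

### Step 4. A dilation acts on $K$

Let $\varpi$ be a uniformizer. Put
$$\kappa=|\varpi|^{-2}>1,\qquad d=\dim\mathfrak g',\qquad b=\tfrac12(\dim\mathfrak g-\operatorname{rank}\mathfrak g),$$
where the rank is the absolute rank. Since $\mathfrak g'\ne0$, we have $d>2b$.

Let $\tau$ be the linear map that is the identity on $\mathfrak z$ and multiplication by $\varpi^2$ on $\mathfrak g'$. Let $\rho$ be the automorphism of $\mathrm H_q^G(\mathfrak g)$ induced by $\phi\mapsto\phi\circ\tau$.

On $\mathcal I_q^r(\mathfrak g)$ put $(\rho\Phi)(\gamma)=\kappa^b\Phi(\tau\gamma)$. Because $D^M$ is homogeneous of degree $2(b-\dim N)$, this operator is induced on the $M$-component by
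$$\rho_M\phi=\kappa^{\dim N}\,\phi\circ\tau .$$
So $\rho$ is an automorphism of $\mathcal I^r_q(\mathfrak g)$. By the homogeneity of $D$, it commutes with $\Phi^r$. Hence it is an automorphism of $K$.

Since $\dim\mathfrak m'+2\dim N=d$, we have $\mathcal F_M\rho_M=\kappa^d\rho_M^{-1}\mathcal F_M$ for every $M$, including $M=G$. Therefore
$$\mathcal F\rho\mathcal F^{-1}=\kappa^d\rho^{-1}\quad\text{on }K.\tag{11}$$

### Step 5. Homogeneity

Let $\gamma=Y_0+X$, with $Y_0\in\mathfrak z$ and $X$ nilpotent. We claim that
$$O_\gamma(\rho\xi)=\kappa^{\frac12\dim G\cdot X}\,O_\gamma(\xi).\tag{12}$$

Let $\lambda$ be a Jacobson–Morozov cocharacter for $X$, and put $a=\lambda(\varpi)$. Then $a\cdot\gamma=\tau\gamma$. The connected group $\lambda(\mathbb G_m)$ normalizes $Z_\gamma=G_X^0$, so it acts trivially on $\mathfrak a_\gamma$. Therefore, if $h$ is a tame $\nu_{Z_\gamma}$-height, so is $x\mapsto h(ax)$.

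Substitute $g\mapsto ga^{-1}$ in the integral for $O_\gamma(\rho\xi)$ and use Lemma 6. This gives
$$O_\gamma(\rho\xi)=|\det\operatorname{Ad}(a)_{\mathfrak g_X}|^{-1}\,O_\gamma(\xi).$$
The space $\mathfrak g_X$ is spanned by the highest weight vectors for $\mathfrak{sl}_2$. The sum of their weights is $\dim\mathfrak g-\dim\mathfrak g_X$. This proves (12).

The exponent in (12) is an integer between $0$ and $b$. Put
$$Q(t)=\prod_{j=0}^b(t-\kappa^j).$$
By (12) and Theorem A(3), $Q(\rho)\xi$ restricts to zero on $\mathfrak z+\mathcal N_{\mathfrak g}$. By Lemma 4(1), $e_\epsilon Q(\rho)\xi=0$ for small $\epsilon$.

The same argument applies to $M$ in degree zero, on the set $\mathfrak z+\mathcal N_{\mathfrak m}$. The exponents for $\rho_M$ are $\dim N+\frac12\dim M\cdot X$, which are again integers between $0$ and $b$. So for $\Phi\in\mathcal I^r_q(\mathfrak g)$ we get $e_\epsilon Q(\rho_M)\Phi_M=0$ for small $\epsilon$. There are finitely many classes of $M$, so $e_\epsilon Q(\rho)\Phi=0$ for small $\epsilon$.

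Combining these two statements with (9), we conclude that $Q(\rho)=0$ on $K$.

### Step 6. Conclusion for Lie algebras

Conjugate the identity $Q(\rho)=0$ by $\mathcal F$ and use (11). We find that $K$ is killed by both
$$\prod_{j=0}^b(\rho-\kappa^j)\qquad\text{and}\qquad\prod_{j=0}^b(\rho-\kappa^{d-j}).$$
Since $d-b>b$, these polynomials in $\rho$ are coprime. Hence $K=0$, and Theorem B′ holds for $\mathfrak g$.

### Step 7. Groups

Let $\mathfrak X=G$. Proposition 7 now applies at every semisimple $s$, and Lemma 4(2) gives $K=0$. This proves Theorem B′. The case $r=0$ is the first assertion of Theorem B.

### Step 8. The filtration

The subspaces $\ker\Phi^r$ form a finite increasing filtration that starts at $0$ and ends at $\mathrm H_q^G(\mathfrak X)$. By surjectivity,
$$\ker\Phi^{r+1}/\ker\Phi^r\cong\ker\big(\mathcal I_q^r(\mathfrak X)\to\mathcal I_q^{r+1}(\mathfrak X)\big).$$
The right side consists of the families with $\Phi_L=0$ whenever $\dim\mathfrak a_L>r$.

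For such a family and $\dim\mathfrak a_M=r$, condition (5) says that $\Phi_M$ vanishes on $\mathfrak X_L$ for all $L\subsetneq M$. This means exactly that $\Phi_M\in I_{\rm cusp}(\mathfrak X_M)\otimes\Lambda^q_M$. Compatibility with conjugation says that the family amounts to one $W(M)$-invariant element for each class of $M$. Summing over $r$ gives (3). ∎

## 7. Proof of Theorem C

Let $X\in\mathfrak m$ be nilpotent. We use the theorem of Lusztig and Spaltenstein [LS, Theorem 1.3]: over $\bar F$, the group $P^0$ has a dense orbit in $M^0\cdot X+\mathfrak n$, and every $X'$ in that orbit has $G^0_{X'}\subset P$.

The $F$-points of a geometric orbit form finitely many open rational orbits. So, outside a null set, $M\cdot X+\mathfrak n$ is the union of the finitely many orbits $P\cdot X'$ with $X'\in\operatorname{Ind}(X)$. For each of them, $Z_{X'}$ has finite index in $P_{X'}$.

The functional $\varphi\mapsto O_X^M(\varphi_P)$ is a positive Radon measure on $G/P\times\mathfrak g$. The left side of (6) is $G$-invariant in $\varphi$, so by (F3) this measure is $G$-invariant. By its definition it is concentrated on the $G$-orbits of the points $(P,X')$, and it is nonzero on each of them. Uniqueness of invariant measures gives constants $c_{X'}>0$ such that
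$$O_X^M(\varphi_P)=\sum_{X'\in\operatorname{Ind}(X)}c_{X'}\int_{G/Z_{X'}}\varphi(gP,g\cdot X')\,dg .$$
These constants do not involve $q$.

Take $\varphi=\tilde f$. By (7),
$$O^M_X(\tilde f_P)=\sum_{X'\in\operatorname{Ind}(X)}c_{X'}\,\mathrm{pr}_MO_{X'}(\xi).$$
Insert this into the ordinary Shalika expansion of $(\Phi_\xi)_M=I^M(\,\cdot\,,\tilde f_P)$. This gives the stated formula.

If $O_X(\xi)=0$ for all nilpotent $X\in\mathfrak g$, then $1_{\mathfrak g_\epsilon}\xi=0$ for small $\epsilon$, by Theorem A(2) and Lemma 4(1). So $\Phi_\xi$ vanishes near $0$.

Conversely, suppose that $\Phi_\xi$ vanishes near $0$. There are finitely many conjugacy classes of Cartan subalgebras, so $\Phi_\xi$ vanishes on some $\mathfrak g_\epsilon$. Theorem B gives $1_{\mathfrak g_\epsilon}\xi=0$. Hence $O_X(\xi)=0$ for all nilpotent $X$. ∎
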